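# The price of not knowing the distributions in quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change from $P$ to a known $Q$ can be detected with delay $b/D(Q\|P)+O(1)$ when the mean time to false alarm is $e^b$. We determine the extra delay when $Q$ is only known to lie in a class $\mathcal Q$. The class is arbitrary, apart from a second-moment bound and separation from $P$. For every infinite totally bounded class, the minimax extra delay, measured in nats, is asymptotically equal to a minimax redundancy of universal coding. For classes that are not totally bounded, uniform first-order optimality is impossible, and we find the exact factor lost. If $P$ is also unknown, with $N\gg b$ training observations and a compact class of bounded log-likelihood ratios, one further term $\chi^2(Q\|P)b^2/(2D(Q\|P)^2N)$ is added.

## 1. Problem and results

### 1.1 Setting

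The observations $X_1,X_2,\dots$ are independent and take values in a standard Borel space. They have law $P$ before an unknown time $\nu$ and law $Q$ from time $\nu$ on. A *detector* is a stopping time $\tau\ge1$ for $\mathcal F_t=\sigma(U,X_1,\dots,X_t)$, where $U$ is independent randomization. The delays of Lorden (1971) and Pollak (1985) are

$$\mathrm{WADD}_Q(\tau)=\sup_\nu\operatorname*{ess\,sup}E^Q_\nu[(\tau-\nu+1)^+\mid\mathcal F_{\nu-1}],\qquad \mathrm{CADD}_Q(\tau)=\sup_\nu E^Q_\nu[\tau-\nu+1\mid\tau\ge\nu].$$

Always $\mathrm{CADD}\le\mathrm{WADD}$. We write $E_P$ or $E_Q$ when all observations have law $P$ or $Q$, and $X^n=(X_1,\dots,X_n)$.

Let $\mathcal Q$ be a nonempty class of laws $Q\ll P$. Put $f_Q=dQ/dP$ and $I_Q=D(Q\|P)$. Our standing assumption is that, for constants $i_0>0$ and $V<\infty$,

$$I_Q\ge i_0\quad\text{and}\quad E_Q(\log f_Q)^2\le V\qquad(Q\in\mathcal Q).\tag{A}$$

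When $Q$ is known, CUSUM is optimal (Moustakides 1986) and has delay $b/I_Q+O(1)$. The price of not knowing $Q$ is therefore the *minimax regret*

$$R(b)=\inf_{\tau:\,E_P\tau\ge e^b}\ \sup_{Q\in\mathcal Q}\ \{I_Q\,\mathrm{WADD}_Q(\tau)-b\}.$$

### 1.2 Best previous results

**Parametric classes.** Lorden (1971) and Lai (1998) proved first-order optimality. For exponential families, higher-order minimax results are due to Pollak (1978) for one-sided tests and to Siegmund and Yakir (2008) for change detection.

**Nonparametric upper bounds.** Suppose a density estimator has Kullback–Leibler risk $O(n^{-\beta})$. Under additional technical conditions:

- Liang and Veeravalli (2023) obtained excess delay $O(b^{1/(1+\beta)})$.
- Halme, Poor and Koivunen (2026) improved this to $O(b^{1-\beta})$ for $\beta<1$ and $O(\log^2b)$ for $\beta=1$.

For $s$-Hölder densities in dimension $d$, these exponents are $(2s+d)/(4s+d)$ and $d/(2s+d)$.

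**General first-order theory.** Ramdas (2026) characterized when one procedure is first-order optimal at each fixed $Q$. Bhattacharyya and Ramdas (2026) obtained first-order optimality for late changes with both laws unknown.

Universal codes have been used to build detectors (see Malik and Bansal 2021). Redundancy also appears in the fixed-sample growth criterion of Grünwald, de Heide and Koolen (2024). To my knowledge, no lower bound on the cost of an unknown $Q$ beyond the parametric one was known for a smoothness class, and no formula for $R(b)$ was known for general classes.

### 1.3 New results

The minimax redundancy of a class $\mathcal Q'$ is

$$\mathrm{Red}_n(\mathcal Q')=\inf_M\sup_{Q\in\mathcal Q'}D(Q^n\|M),\qquad \mathrm{Red}_n(\varnothing)=0,$$

where the *code* $M$ ranges over all laws of $n$ observations. Define

$$C(b)=\max_{n\ge1}\ \mathrm{Red}_n(\{Q\in\mathcal Q:\ nI_Q\le b\}).$$

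At time $n$, this counts only the alternatives that the oracle has not yet had time to detect. If all $I_Q$ equal $I$, then $C(b)=\mathrm{Red}_{\lfloor b/I\rfloor}(\mathcal Q)$.

**Theorem 1.** *Assume (A). The limit $\kappa=\lim_{b\to\infty}C(b)/b\in[0,1]$ exists, and $\kappa=0$ if and only if $\mathcal Q$ is totally bounded in total variation.*

1. *If $\mathcal Q$ is finite, then $R(b)=O(1)$.*
2. *If $\mathcal Q$ is infinite and totally bounded, then $C(b)\to\infty$ and*
$$\boxed{R(b)\sim C(b).}$$
3. *If $\mathcal Q$ is not totally bounded, then $(b+R(b))/b\to1/(1-\kappa)\in(1,\infty]$.*

*The same statements hold with CADD in place of WADD.*

Part 1 is classical. Parts 2 and 3 reduce the sequential problem to a fixed-sample coding problem, including the leading constant.

**Corollary 2.**

*(a) Let $\mathcal Q$ be infinite and totally bounded, with $I_Q\ge i_0$ and $|\log f_Q|\le B$. If $\mathcal N(\varepsilon)$ is the covering number of $\{f_Q\}$ in $L^2(P)$, then*
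$$R(b)\asymp\inf_{\varepsilon>0}\{\log\mathcal N(\varepsilon)+b\varepsilon^2\}.$$

*(b) Let $P$ have a density on $[0,1]^d$ bounded away from $0$ and $\infty$. Let $\mathcal Q=\{Q:\|\log f_Q\|_{C^s}\le L,\ I_Q\ge i_0\}$, and suppose some member satisfies both inequalities strictly. Then*
$$R(b)\asymp b^{d/(2s+d)}.$$
*The same holds for the Lebesgue densities $q$ with $\|q\|_{C^s}\le L$, $\inf q\ge c>0$ and $I_Q\ge i_0$, if some member satisfies all three strictly.*

*(c) Let $P=\bigotimes_{j\ge0}N(0,1)$ and $Q_\theta=\bigotimes_{j\ge0}N(\theta_j,1)$, where $\|\theta\|^2=2I$ and $\sum_{j\ge1}j^{2s}\theta_j^2\le L$, with $s,L,I>0$. Then*
$$R(b)\sim s\Big(\frac{(2s+1)L\,b}{2sI}\Big)^{1/(2s+1)}.$$

Thus the exponent of Halme, Poor and Koivunen cannot be improved by any detector.

**Both laws unknown.** Now the detector also sees independent training observations $Y_1,\dots,Y_N$ from the pre-change law. Call it *distribution-free* if

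$$\Pr(\tau\le t)\le te^{-b}\quad\text{for all }t$$

whenever the $Y$'s and $X$'s are i.i.d. from any one law. This is the fixed-time false-alarm bound used by Ramdas (2026), and it implies $E\tau\ge e^b/2$. Let $\overline{\mathrm{WADD}}_{P,Q}$ be Lorden's delay given the training sample, averaged over that sample.

Let $\mathcal G$ be a set of measurable functions with values in $[-B,B]$ and finite sup-norm covering numbers $\mathcal N_\infty(\delta)$. For any $P$, put $\mathcal Q_P=\{Q:\log(dQ/dP)\in\mathcal G,\ I_Q\ge i_0\}$, and let $C_P$ be the corresponding function $C$. Define

$$\Psi_{P,Q}=\frac{\chi^2(Q\|P)\,b^2}{2I_Q^2N},\qquad e_{P,Q}(\tau)=I_Q\,\overline{\mathrm{WADD}}_{P,Q}(\tau)-b-\Psi_{P,Q}.$$

**Theorem 3.** *Let $N=N(b)$ with $N/b\to\infty$. For each $\varepsilon>0$ there is $K_\varepsilon$ such that the following hold for all large $b$.*

*(a) For each fixed $P$ with $\mathcal Q_P\neq\varnothing$, with the infimum over distribution-free detectors,*
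$$\Big|\inf_\tau\sup_{Q\in\mathcal Q_P}e_{P,Q}(\tau)-C_P(b)\Big|\le\varepsilon\Big(C_P(b)+\frac{b^2}N\Big)+K_\varepsilon\log b.$$

*(b) One distribution-free detector satisfies, for all $P$ and all $Q\in\mathcal Q_P$,*
$$e_{P,Q}(\tau)\le\inf_{\delta>0}\{\log\mathcal N_\infty(\delta)+b\delta^2/i_0\}+\varepsilon b^2/N+K_\varepsilon\log b.$$

So the two prices add. In (a), the detector attaining the sharp constant is valid under every law but is tuned to $P$. The detector in (b) uses no knowledge of $P$.

**Corollary 4.** *Let $\mathcal G$ be the Hölder ball of Corollary 2(b), and let $N/b\to\infty$. Then, over distribution-free detectors,*
$$\inf_\tau\ \sup_P\ \sup_{Q\in\mathcal Q_P}\{I_Q\overline{\mathrm{WADD}}_{P,Q}(\tau)-b\}\ \asymp\ b^{d/(2s+d)}+\frac{b^2}N.$$
*In particular, the known-$P$ rate is attained exactly when $N\gtrsim b^{(4s+d)/(2s+d)}$.*

The main step is the converse in Section 3, which turns any fast detector into a good universal code.

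## 2. Preliminaries

Constants $K$ may depend on the class, but not on $b$, $Q$ or the detector. For a given $Q$, write $I=I_Q$, $Z_t=\log f_Q(X_t)$ and $S_t=Z_1+\dots+Z_t$. Put $i_1=\sup I_Q\le\sqrt V$. We use two classical theorems.

**Redundancy equals capacity** (Kemperman 1974; see also Haussler 1997). If $\mathrm{Red}_n(\mathcal Q')$ is finite, the infimum defining it is attained. It equals the supremum of the mutual information $\mathrm{MI}(\theta;X^n)$ over finitely supported priors on $\mathcal Q'$.

We may take the optimal code to be absolutely continuous with respect to $P^n$, by discarding its singular part and renormalizing.

**Lorden's repetition** (Lorden 1971, Theorem 2). Let $T$ be a stopping time with $P(T<\infty)\le e^{-b}$. Let $T_k$ be $T$ applied to $X_k,X_{k+1},\dots$. Then $\tau=\min_k(T_k+k-1)$ satisfies $E_P\tau\ge e^b$ and $\mathrm{WADD}_Q(\tau)\le E_QT$.

**Lemma 5.**

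*(a) $C$ is nondecreasing, $C(b)\le b$, and $\mathrm{Red}_{\lfloor b/i_1\rfloor}(\mathcal Q)\le C(b)\le\mathrm{Red}_{\lfloor b/i_0\rfloor}(\mathcal Q)$.*

*(b) For large $b$ and all $\lambda\ge1$, $C(\lambda b)\le\lambda(1+K/b)C(b)$. Hence $\kappa$ exists.*

*(c) If $\mathcal Q$ has $J$ members with pairwise Hellinger affinity at most $\rho$, then $\mathrm{Red}_n(\mathcal Q)\ge\log J-2\log(1+J\rho^n)$.*

*(d) $C$ is bounded if and only if $\mathcal Q$ is finite. Also, $\kappa=0$ if and only if $\mathcal Q$ is totally bounded.*

The packing and covering arguments follow Haussler and Opper (1997) and Yang and Barron (1999).

*Proof.* (a) Use the code $P^n$, and the monotonicity of $\mathrm{Red}_n$ in $n$ and in the class.

(b) For a finite prior,
$$\mathrm{MI}(\theta;X_{t+1}\mid X^t)=\mathrm{MI}(\theta;X_{t+1})-\mathrm{MI}(X^t;X_{t+1}),$$
which is nonincreasing in $t$ by exchangeability. So $\mathrm{Red}_n/n$ is nonincreasing.

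The maximum defining $C(\lambda b)$ can be restricted to $n\ge\lfloor\lambda b/i_1\rfloor$. For such $n$, put $m=\lfloor n/\lambda\rfloor\ge b/i_1-2$. Since $nI_Q\le\lambda b$ implies $mI_Q\le b$, the $n$th term is at most $(n/m)C(b)\le\lambda(1+1/m)C(b)$. Letting $\lambda\to\infty$ and then $b\to\infty$ gives $\limsup C(b)/b\le\liminf C(b)/b$.

(c) Let $q_j$ be the product densities. Under the uniform prior, $\mathrm{MI}=\log J-E\log\sum_jq_j/q_\theta$. By $\sum a_j\le(\sum\sqrt{a_j})^2$ and Jensen's inequality, the last expectation is at most $2\log(1+J\rho^n)$.

(d) A finite class has $C\le\log|\mathcal Q|$. For an infinite class, apply (c) to any $J$ distinct members and let $n\to\infty$.

If $\mathcal Q$ is not totally bounded, it has an infinite subset with pairwise affinity at most some $\rho\in(0,1)$. Taking $J=\lfloor\rho^{-n}\rfloor$ in (c) gives $\kappa>0$.

If $\mathcal Q$ is totally bounded, take an $\eta^2$-net $Q_1,\dots,Q_J$ and put $Q_j'=(1-\eta)Q_j+\eta P$. If $Q$ is within $\eta^2$ of $Q_j$, the set $\{f_{Q_j}<(1-\eta)f_Q\}$ has $Q$-measure at most $\eta$. Splitting on this set gives
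$$D(Q\|Q_j')\le-2\log(1-\eta)+\sqrt{V\eta}+\eta\log(1/\eta)=:\omega(\eta).$$
The uniform mixture of the $(Q_j')^n$ has redundancy at most $\log J+n\omega(\eta)$. Since $\omega(\eta)\to0$ as $\eta\to0$, we get $\kappa=0$. ∎

## 3. From detectors to codes

Call a randomized stopping time $\sigma\ge1$ *$b$-valid* if $P(\sigma\le t)\le te^{-b}$ for all $t$. An *e-value at $\sigma$* is an $\mathcal F_\sigma$-measurable $W\ge0$ with $E_PW\le1$, taken to be zero on $\{\sigma=\infty\}$.

If $E_Q\sigma<\infty$, then $E_Q[We^{-S_\sigma}]\le1$. Wald's identity and Jensen's inequality give

$$E_Q[S_\sigma-\log W]=I_QE_Q\sigma-E_Q\log W\ge0.\tag1$$

We think of (1) as the redundancy of a variable-length code.

**Lemma 6.** *If $E_P\tau\ge e^b$, there is a $b$-valid $\sigma$ with $E_Q\sigma\le\mathrm{CADD}_Q(\tau)$ for all $Q$. If $\mathcal Q$ is totally bounded, there is also an e-value $W$ at $\sigma$ with $E_Q\log W\ge b-K$ for all $Q\in\mathcal Q$ of finite delay.*

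*Proof.* Truncating $\tau$ at a large time does not increase CADD, so we may assume $e^b\le\gamma:=E_P\tau<\infty$.

We start the detector from its stationary state, as in the multi-cyclic formulation (see Pollak and Tartakovsky 2009). Let $U_0$ be its randomization. Draw an artificial past $U=(\nu,U_0,x_1,\dots,x_{\nu-1})$ with law
$$\Pr\big(\nu=k,\ (U_0,x^{k-1})\in A\big)=\gamma^{-1}P\big(\tau\ge k,\ (U_0,X^{k-1})\in A\big).$$
Run $\tau$ on $x=(x_1,\dots,x_{\nu-1},X_1,X_2,\dots)$, and put $\sigma=\tau-\nu+1$. Then $E_Q\sigma$ is an average of conditional delays, so it is at most $\mathrm{CADD}_Q(\tau)$. For every $\varphi\ge0$,

$$E_P\,\varphi(\nu,x^\tau)=\gamma^{-1}E_P\sum_{k=1}^\tau\varphi(k,X^\tau),\tag2$$

where the right side refers to the original detector. In particular, $P(\sigma=t)=P(\tau\ge t)/\gamma\le e^{-b}$, so $\sigma$ is $b$-valid.

Let $w_k(x^\tau)$ be any probability distribution on $k\in\{1,\dots,\tau\}$. By (2), $W=\gamma w_\nu(x^\tau)$ is an e-value. It remains to choose $w$ so that it locates $\nu$ with bounded logarithmic loss.

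By Cauchy–Schwarz, $Q(Z_1>i_0/2)\ge i_0^2/(4V)$. Hence
$$\mathrm{TV}(P,Q)\ge(1-e^{-i_0/2})\,i_0^2/(4V)=:2\delta.$$
A finite $\delta$-net therefore yields sets $B_1,\dots,B_J$ such that each $Q$ satisfies $Q(B_j)\ge P(B_j)+\delta$ for some $j$. Put $g_j=2\delta(1_{B_j}-P(B_j)-\delta/2)$. For that $j$, Hoeffding's lemma gives
$$E_Pe^{g_j}\le\rho,\qquad E_Qe^{-g_j}\le\rho,\qquad\rho=e^{-\delta^2/2}.$$
Define
$$G_j(k)=\sum_{i=k}^\tau g_j(x_i),\qquad w_k=\frac1J\sum_{j=1}^J\frac{e^{G_j(k)}}{\sum_{k'\le\tau}e^{G_j(k')}}.$$

Fix $Q$ and its index $j$. By Jensen's inequality,
$$E_Q\log W\ge b-\log J-\log E_Q\sum_{k\le\tau}e^{G_j(k)-G_j(\nu)}.$$
The terms with $k\ge\nu$ contribute at most $\sum_{m\ge0}\rho^m=1/(1-\rho)$.

The terms with $k<\nu$ sum to $A_{\nu-1}$, where $A_0=0$ and $A_t=(1+A_{t-1})e^{g_j(x_t)}$. The artificial past has the same law under $P$ and $Q$, so (2) gives $EA_{\nu-1}=\gamma^{-1}E_P\sum_{t\le\tau}A_{t-1}$. The finite quantity $s_n=E_P\sum_{t\le\tau\wedge n}A_{t-1}$ satisfies
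$$s_n\le E_P\sum_{t\le\tau\wedge n}A_t\le\rho(\gamma+s_n).$$
Thus $EA_{\nu-1}\le\rho/(1-\rho)$, and
$$E_Q\log W\ge b-\log J-\log\frac{1+\rho}{1-\rho}.\qquad∎$$

The next lemma converts a variable-length code into a fixed-length one.

**Lemma 7.** *Let $\sigma$ be $b$-valid with $E_Q\sigma<\infty$ on $\mathcal Q$, and let $W$ be an e-value at $\sigma$. For large $b$,*
$$\Gamma:=\sup_{Q\in\mathcal Q}\{I_QE_Q\sigma-E_Q\log W\}\ge(1-Kb^{-1/3})\,C(b).$$

*Proof.* Put $\varepsilon=b^{-1/3}$. Fix $n$ such that $\mathcal Q'=\{Q:nI_Q\le(1-\varepsilon)b\}$ is nonempty, so $n\le b/i_0$. For $Q\in\mathcal Q'$, a change of measure and Chebyshev's inequality give

$$Q(\sigma<n)\le e^{(1-\varepsilon/2)b}P(\sigma<n)+Q\big(S_n>(1-\tfrac\varepsilon2)b\big)\le ne^{-\varepsilon b/2}+\frac{4nV}{\varepsilon^2b^2}\le Kb^{-1/3}.\tag3$$

Let $r=\mathrm{Red}_n(\mathcal Q')\le b$, and let $m$ be the density of an optimal code. When $\sigma$ stops early, we append this code:
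$$(\sigma',W')=\begin{cases}(\sigma,\ W),&\sigma\ge n,\\ (\sigma+n,\ W\,m(X_{\sigma+1},\dots,X_{\sigma+n})),&\sigma<n.\end{cases}$$
Then $E_PW'\le1$, so $m'(X^n)=E_P[W'\mid X^n]$ is a sub-probability density. Since $\sigma'\ge n$,
$$E_Q\big[W'e^{-(S_{\sigma'}-S_n)}\mid X^n\big]\le m'(X^n).$$
Conditional Jensen now gives
$$E_Q[S_n-\log m']\le E_Q[S_{\sigma'}-\log W']\le\Gamma+r\,Q(\sigma<n).$$
The supremum of the left side over $\mathcal Q'$ is at least $r$. By (3), $\Gamma\ge(1-Kb^{-1/3})r$. Maximizing over $n$ gives $\Gamma\ge(1-Kb^{-1/3})C((1-\varepsilon)b)$, and Lemma 5(b) finishes the proof. ∎

### Lower bounds in Theorem 1

If $\mathcal Q$ is totally bounded, Lemmas 6 and 7 show that every detector with $E_P\tau\ge e^b$ satisfies

$$\sup_Q\{I_Q\mathrm{CADD}_Q(\tau)-b\}\ge(1-Kb^{-1/3})C(b)-K.\tag4$$

This is the lower bound in parts 1 and 2.

For part 3, fix $A<\infty$. Suppose that for arbitrarily large $b$ there is a detector with $E_P\tau\ge e^b$ and $\sup_QI_Q\mathrm{CADD}_Q(\tau)\le Ab$. Take $\sigma$ from Lemma 6, and put
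$$H=\lceil b^2\rceil,\qquad W=\tfrac12+\frac{e^b}{2H}1\{\sigma\le H\}.$$
Then $W$ is an e-value at $\sigma\wedge H$. By Markov's inequality,
$$E_Q\log W\ge b':=(b-\log H)\Big(1-\frac{Ab}{i_0H}\Big)-\log2=(1-o(1))b.$$
By (1), $b'\le Ab$.

Given $n\ge H$ observations, run independent copies of $(\sigma\wedge H,W)$ on consecutive segments. Start a new copy whenever at most $n-H$ observations have been used. By optional stopping, the product of the resulting e-values has $P$-mean at most 1. Averaging it over the randomization gives a sub-probability density $m'(X^n)$.

By Wald's identity, the expected number of copies under $Q$ is at least $(n-H)I_Q/(Ab)$. Wald's identity and Jensen's inequality then give
$$E_Q\log m'\ge(n-H)I_Q\,\frac{b'}{Ab}.$$
For $n<H$, the code $P^n$ has redundancy at most $Hi_1$. Hence for every $x$,
$$C(x)\le x\Big(1-\frac{b'}{Ab}\Big)+Hi_1.$$
Let $x\to\infty$ and then $b\to\infty$. We obtain $\kappa\le1-1/A$. So $A\ge1/(1-\kappa)$, and no finite $A$ is possible if $\kappa=1$. ∎

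## 4. From codes to detectors

The regret may grow very slowly, so the overshoot must be small relative to the redundancy. The next lemma achieves this under (A) alone.

Let $M\ll P^h$ be a code for $h$ observations, repeated independently on successive blocks. Let $\ell_t$ be the log-density of its first $t$ coordinates with respect to $P^t$. For $a>0$, let $T=\inf\{t:\ell_t\ge a\}$. Ville's inequality gives $P(T<\infty)\le e^{-a}$.

**Lemma 8.** *Suppose $r=D(Q^h\|M)<hI$. For every $\varepsilon>0$,*
$$I\,E_QT\le a+(1+\varepsilon)\,r\,E_Q\lceil T/h\rceil+K_\varepsilon<\infty,$$
*where $K_\varepsilon$ depends only on $\varepsilon$, $i_0$ and $V$.*

*Proof.* All expectations are under $Q$. The block increments of $\ell$ are i.i.d. with positive mean, so $ET<\infty$.

Write $\ell_t-\ell_{t-1}=Z_t+\eta_t$. Then $E[e^{\eta_t}\mid\mathcal F_{t-1}]\le1$, so $k_t=-E[\eta_t\mid\mathcal F_{t-1}]\ge0$. By the chain rule, the sum of the $k_t$ over a block has mean $r$, and it is independent of earlier blocks. Therefore
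$$\Delta:=E\sum_{t\le T}k_t\le r\,E\lceil T/h\rceil.$$
Since $E[|\eta_t|\mid\mathcal F_{t-1}]\le k_t+2$, optional stopping applies. With $v=E(\ell_T-a)<\infty$, it gives

$$I\,ET=a+v+\Delta.\tag5$$

We next bound the time spent near the boundary. For $x\ge0$, let $T_x=\inf\{t\ge0:\ell_t\ge a-x\}$. Put $G_t=a-\ell_{t-1}$. Optional stopping between $T_x$ and $T$ gives

$$E\,\#\{t\le T:G_t\le x\}\le E(T-T_x)\le(v+x+\Delta)/I.\tag6$$

For any $y>0$,
$$\ell_T-a\le2y+\sum_{t\le T}(Z_t-y-G_t)^++\sum_{t\le T}(\eta_t-y)^+.$$
By (6) and $(z-y)^+\le z^2/(4y)$, the first sum has mean at most
$$\int_0^\infty\frac{v+x+\Delta}I\,Q(Z_1>y+x)\,dx\le\frac{(v+\Delta)V}{4yi_0}+\frac V{2i_0}.$$
By $(u-y)^+\le(e^u-1-u)/(2y)$, the second sum has mean at most $\Delta/(2y)$. Choosing $y$ large and rearranging gives $v\le\varepsilon\Delta+K_\varepsilon$. Substitute this in (5). ∎

### Upper bounds in Theorem 1

Fix a small $\varepsilon>0$ and put $c_l=i_0(1+\varepsilon)^l$. Split $\mathcal Q$ into finitely many shells $\{c_l\le I_Q<c_{l+1}\}$. Let $\Lambda$ be their number, and put $a=b+\log\Lambda$.

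For each shell, run the test above with an optimal code of length $h$, chosen below. Stop when any of these tests stops. The combined test has level at most $e^{-b}$, so Lorden's repetition applies. It suffices to bound $E_QT$ for the test belonging to the shell of $Q$. For that test, $r\le C(hc_{l+1})$.

**Case $\kappa=0$.** Take $h=\lceil(1+\varepsilon)a/c_l\rceil$. Then $hI\ge(1+\varepsilon)a$, and Lemma 5(b) gives $r\le(1+\varepsilon)^3C(b)=o(b)$ for large $b$.

Let $\xi_1,\xi_2,\dots$ be the block increments of $\ell$. We have $E(S_h-\xi_1)=r$ and $Ee^{\xi_1-S_h}\le1$, so $E(S_h-\xi_1)^+\le r+1$. Hence
$$E(hI-\xi_1)^+\le\sqrt{hV}+r+1\le\delta_ba,$$
where $\delta_b\to0$ uniformly in $Q$. It follows that $Q(\xi_1<a)\le\delta_b/\varepsilon$ and $E(\xi_1\wedge a)\ge(1-\delta_b)a$.

Let $J$ be the first $j$ with $\sum_{i\le j}(\xi_i\wedge a)\ge a$. Then $\lceil T/h\rceil\le J$, and the stopped sum is at most $a+a1\{\xi_1<a\}$. Wald's identity gives
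$$EJ\le\frac{1+\delta_b/\varepsilon}{1-\delta_b}\to1.$$
Lemma 8 now yields $R(b)\le(1+\varepsilon)^5C(b)+K_\varepsilon$ for large $b$. With (4) and Lemma 5(d), this proves parts 1 and 2.

**Case $0<\kappa<1$.** Take $h=\lceil\sqrt b\rceil$. For large $b$, $r\le(\kappa+\varepsilon)(1+\varepsilon)hI<hI$. Lemma 8 and $\lceil T/h\rceil\le T/h+1$ give
$$\big(1-(1+\varepsilon)^2(\kappa+\varepsilon)\big)\,I\,E_QT\le b+O(\sqrt b).$$
Let $b\to\infty$ and then $\varepsilon\to0$.

No upper bound is needed when $\kappa=1$. The lower bounds were proved for CADD and the upper bounds for WADD, so Theorem 1 holds for both. ∎

**Adaptation is free.** Given countably many classes, run the test for the $j$th class with $b+\log(j(j+1))$ in place of $b$, and stop when any test stops. By Lemma 5(b), the resulting single detector attains the asymptotics of Theorem 1 for every class.

## 5. Proof of Corollary 2

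**(a)** Let $\mathcal H$ be the infimum in the statement. It tends to infinity because the class is infinite.

Since $D(Q\|Q')\le e^B\|f_Q-f_{Q'}\|_2^2$, a uniform mixture over an $\varepsilon$-net gives $C(b)\le K\mathcal H$.

Conversely, choose $\varepsilon$ with $b\varepsilon^2=\mathcal H/2$. Then $\log\mathcal N(\varepsilon)\ge\mathcal H/2$, so there are at least $e^{\mathcal H/2}$ members that are $\varepsilon$-separated. Their affinities are at most $\exp(-e^{-B}\varepsilon^2/8)$. Apply Lemma 5(c) with $n=\lfloor b/i_1\rfloor$ and $J=\lfloor e^{c\mathcal H}\rfloor$, for a small constant $c>0$. This gives $C(b)\ge c\mathcal H-3\log2$.

**(b)** A $C^s$ ball has entropy of order $\varepsilon^{-d/s}$ in both $L^2$ and the sup norm (see Yang and Barron 1999). This bounds $\log\mathcal N$ from above.

Let $Q^*$ satisfy the constraints strictly. The class contains $f_{Q^*}(1+u)$ for all $u$ in a small $C^s$ ball with $E_{Q^*}u=0$. One linear constraint changes the entropy by only $O(\log(1/\varepsilon))$, up to constant rescaling. So $\log\mathcal N(\varepsilon)\asymp\varepsilon^{-d/s}$, and (a) applies.

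**(c)** Under $Q_\theta$ we have $Z_1\sim N(I,2I)$, and the parameter set is compact in $\ell^2$. So $R(b)\sim\mathrm{Red}_n(\mathcal Q)$ with $n=\lfloor b/I\rfloor$. We compute this by water-filling, in the manner of Pinsker (1980). Put
$$J=\Big(\frac{(2s+1)nL}{2s}\Big)^{1/(2s+1)},\qquad v_0=n,\qquad v_j=\max\{(J/j)^{2s},1\}\quad(j\ge1).$$

*Upper bound.* Mix over independent $\theta_j\sim N(0,(v_j-1)/n)$. The redundancy at $\theta$ is
$$\tfrac12\sum_j\Big[\log v_j+\frac{1+n\theta_j^2}{v_j}-1\Big].$$
The term $j=0$ is $O(\log n)$. For the other terms,
$$\sum_{j\ge1}\frac{n\theta_j^2}{v_j}\le\frac{nL}{J^{2s}}=\frac{2sJ}{2s+1}=\sum_{j\ge1}\Big(1-\frac1{v_j}\Big)+O(1).$$
So the redundancy is at most $\frac12\sum_{j\ge1}\log v_j+O(\log n)=sJ+O(\log n)$.

*Lower bound.* Take independent $\theta_j\sim N(0,(1-\varepsilon)(v_j-1)/n)$ for $\varepsilon J\le j\le J$, and set the other $\theta_j$, $j\ge1$, to zero. Then $\sum j^{2s}\theta_j^2$ has mean at most $(1-\varepsilon)L$ and variance $O(1/J)$. Also, $n\sum_{j\ge1}\theta_j^2$ has second moment $O_\varepsilon(J^2)$. So on an event $A$ of probability $1-o(1)$, a choice of $\theta_0$ puts $\theta$ in the class.

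The mutual information carried by the coordinates $j\ge1$ is
$$\tfrac12\sum_{\varepsilon J\le j\le J}\log\big(1+(1-\varepsilon)(v_j-1)\big)\ge(1-\varepsilon)\,s\sum_{\varepsilon J\le j\le J}\log(J/j).$$
Conditioning on $1_A$ bounds it above by
$$\log2+\mathrm{Red}_n+E\Big[1_{A^c}\frac n2\sum_{j\ge1}\theta_j^2\Big]=\mathrm{Red}_n+o(J).$$
Letting $\varepsilon\to0$ gives $\mathrm{Red}_n\sim sJ$. ∎

## 6. Both laws unknown: proof of Theorem 3

Write $\chi^2=\chi^2(Q\|P)$ and $\Psi=\Psi_{P,Q}$. Since $i_0\le I\le\chi^2\le e^B$, we have $\Psi\asymp b^2/N=o(b)$ uniformly. The least favourable null law will be a mixture of $P$ and $Q$, as in classification with training data (Gutman 1989).

### Lower bound in (a)

Fix $P$ and a distribution-free $\tau$. Let the change occur at time 1, and regard the training sample as randomization. Then $\sigma=\tau$ is $b$-valid, and $d_Q:=E_Q\sigma\le\overline{\mathrm{WADD}}_{P,Q}(\tau)$. We may assume $Id_Q\le3b$ for all $Q$, since otherwise $\sup_Q e_{P,Q}\ge b\ge C_P(b)$.

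Summation by parts shows that $W_0=e^b/(\sigma(\sigma+1))$ has mean at most 1 under every i.i.d. law. Also $E_Q\log W_0\ge b-2\log(d_Q+1)$. By (1), $d_Q\ge(1-o(1))b/I$.

Take a $\delta$-net $Q_1,\dots,Q_J$ of $\mathcal Q_P$ in the sup norm of the log-densities. Put
$$\lambda_j=\frac b{I_{Q_j}N},\qquad p_j=1+\lambda_j(f_{Q_j}-1),\qquad W=\frac{W_0}J\sum_{j=1}^J\prod_{i\le N}p_j(Y_i)\prod_{i\le\sigma}p_j(X_i).$$
Validity under each law $p_j\,dP$ says that $E_PW\le1$.

Let $Q_j$ be the net point near $Q$. Taylor expansion gives, uniformly in $Q$,
$$NE_P\log p_j=-(1+O(\delta)+o(1))\Psi,\qquad E_Q\log p_j=(1+O(\delta)+o(1))\frac{\chi^2b}{IN}.$$
The second quantity is positive for small $\delta$. Multiplied by $d_Q$, it is at least $(2-O(\delta)-o(1))\Psi$. Wald's identity gives
$$E_Q\log W\ge b+(1-O(\delta)-o(1))\Psi-K_\delta\log b.$$
Lemma 7 now gives the lower bound.

### An oracle inequality

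For $g\in\mathcal G$, let $P_g$ have $P$-density $f_g=e^g/E_Pe^g$.

**Lemma 9.** *Fix $\varepsilon\in(0,1)$. For all large $b$ and every finitely supported prior $\pi$ on $\mathcal G$, there is a distribution-free detector such that, for all $P$ and all $Q\in\mathcal Q_P$,*
$$e_{P,Q}(\tau)\le D\Big(Q^h\,\Big\|\sum_g\pi(g)P_g^h\Big)+K\varepsilon\frac{b^2}N+K_\varepsilon\log b,\qquad h=\lfloor(1+\varepsilon)b/I\rfloor.$$

*Proof.* Average $\pi$ with the uniform law on a fixed $\delta$-net of $\mathcal G$, where $\delta=\varepsilon i_0/8$. This adds at most $\log2$ to the divergence.

*Step 1: the detector.* Pool $Y_1,\dots,Y_N,X_1,\dots,X_t$, and define the permutation likelihood ratio
$$\mathcal E_t=\sum_g\pi(g)\,\frac{\prod_{i\le t}e^{g(X_i)}}{\operatorname{Avg}_{|S|=t}\prod_{z\in S}e^{g(z)}}.$$
The average is over all choices of $t$ of the $N+t$ pooled observations. By exchangeability, $E\mathcal E_t=1$ under every i.i.d. law.

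Let $H=\lceil K_0b\rceil\ge h$, with $K_0$ a large constant. Let $T$ be the first $t\le H$ with $\mathcal E_t\ge He^b$, or $\infty$ if there is none. Define
$$\tau=\lceil e^b\rceil\wedge\min_k(T_k+k-1),$$
where every copy $T_k$ uses the same training sample. Union bounds show that $\tau$ is distribution-free. Moreover, $\overline{\mathrm{WADD}}_{P,Q}(\tau)\le E(T\wedge\lceil e^b\rceil)$, where from now on $Y_i\sim P$ and $X_i\sim Q$.

*Step 2: comparison with the known-$P$ statistic.* Put
$$\ell_t=\log\sum_g\pi(g)\prod_{i\le t}f_g(X_i),\qquad\lambda=\frac t{N+t},\qquad\varphi_{t,g}=\log(1-\lambda+\lambda f_g).$$
Let $\Phi_t(g)$ be the sum of $\varphi_{t,g}$ over the pooled sample. Expanding the product and keeping the terms of degree $t$ gives

$$e^{\Phi_t(g)}\ge\binom{N+t}t\lambda^t(1-\lambda)^N\operatorname*{Avg}_S\prod_{z\in S}f_g(z)\ge(8t)^{-1/2}\operatorname*{Avg}_S\prod_{z\in S}f_g(z).\tag7$$

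The second step is Stirling's bound (Cover and Thomas 2006, Lemma 17.5.1).

The statistic $\mathcal E_t$ is unchanged when $e^g$ is replaced by $f_g$. Apply Jensen's inequality with the posterior $\pi_t(g)\propto\pi(g)\prod_{i\le t}f_g(X_i)$:
$$\log\mathcal E_t\ge\ell_t-\sum_g\pi_t(g)\Phi_t(g)-\tfrac12\log(8t).$$
Let $P'=(1-\lambda)P+\lambda Q$. Since $e^{\varphi_{t,g}}$ is a $P$-density, Gibbs' inequality gives, for every $g$ and $t\le H$,

$$E\Phi_t(g)=(N+t)E_{P'}\varphi_{t,g}\le(N+t)D(P'\|P)\le(1+o(1))\frac{t^2\chi^2}{2N}.\tag8$$

For $t\le h$, the function $\varphi_{t,g}$ is bounded by $Kb/N$ and is $(Kb/N)$-Lipschitz in $g$ for the sup norm. We control the two parts of $\Phi_t$ separately.

- Hoeffding's inequality on the $\delta$-net bounds the centred $X$-part by $K\varepsilon b^2/N$, simultaneously for all $g$ and $t\le h$, outside an event of probability $1/b$.
- The posterior does not depend on the $Y$'s. Given the $X$'s, Hoeffding's inequality bounds the posterior average of the centred $Y$-part by $K(b/N)\sqrt{N\log b}\le\varepsilon b^2/N+K_\varepsilon\log b$. This holds for all $t\le h$, outside an event of probability $1/b$.

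Hence, with probability at least $1-2/b$,

$$\log\mathcal E_t\ge\ell_t-u\quad\text{for all }t\le h,\qquad u=\Psi+K\varepsilon b^2/N+K_\varepsilon\log b.\tag9$$

*Step 3: the delay.* Let $a=b+\log H+u=(1+o(1))b$ and $T'=\inf\{t:\ell_t\ge a\}$. The increments of $\ell$ are at most $2B$. Optional stopping, as in (5), gives
$$I\,E(T'\wedge h)\le a+2B+D\Big(Q^h\,\Big\|\sum_g\pi(g)P_g^h\Big).$$

Let $g'$ be a net point within $\delta$ of $\log f_Q$. Then $\ell_h\ge S_h-2\delta h-K_\varepsilon$, and the right side has mean at least $(1+\varepsilon/2)b-K_\varepsilon$. Hoeffding's inequality gives $\Pr(T'>h)\le1/b$. If $T'\le h$ and (9) holds, then $T\le T'$.

Finally, keep only $g'$ in $\mathcal E_H$. By (7),
$$\log\mathcal E_H\ge\sum_{i\le H}\log f_{g'}(X_i)-\Phi_H(g')-K_\varepsilon\log b.$$
By (8), the right side has mean at least $Hi_0/2$. It is a sum of independent terms whose squared ranges total at most $KH$, with $K$ independent of $K_0$. For large $K_0$, Hoeffding's inequality gives $\Pr(T=\infty)\le e^{-b}$. Therefore
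$$E(T\wedge\lceil e^b\rceil)\le E(T'\wedge h)+3H/b+2.\qquad∎$$

### Completion of the proof

For (b), let $\pi$ be uniform on a nearly optimal $\delta$-net. If $\|g-\log f_Q\|_\infty\le\delta$, Hoeffding's lemma gives $D(Q\|P_g)\le\delta^2/2$. The divergence in Lemma 9 is then at most $\log\mathcal N_\infty(\delta)+h\delta^2/2$, and $h\le2b/i_0$.

For the upper bound in (a), we first check that finite mixtures are nearly optimal codes. Let $M^*$ be optimal for a subclass of $\mathcal Q_P$ at length $n$, and let $M_\pi$ be a finite mixture over that subclass. Then
$$\mathrm{MI}_\pi+D(M_\pi\|M^*)=\sum_Q\pi(Q)D(Q^n\|M^*)\le\mathrm{Red}_n.$$
So $M_\pi\to M^*$ in total variation along priors approaching capacity. All these densities lie in $[e^{-nB},e^{nB}]$. Thus $D(Q^n\|M_\pi)\to D(Q^n\|M^*)$ uniformly in $Q$.

For each shell of Section 4, choose a finite mixture within 1 of optimal at length $\lfloor(1+\varepsilon)b/c_l\rfloor$. This length is at least $h$ for every $Q$ in the shell. Average these priors over the $\Lambda$ shells. The divergence in Lemma 9 is then at most $C_P((1+\varepsilon)^2b)+1+\log\Lambda$. Apply Lemma 5(b) and rescale $\varepsilon$. ∎

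*Proof of Corollary 4.* The upper bound is Theorem 3(b) with $\log\mathcal N_\infty(\delta)\asymp\delta^{-d/s}$. For the lower bound, apply Theorem 3(a) to the law $P$ of Corollary 2(b), for which $C_P(b)\asymp b^{d/(2s+d)}$, and use $\Psi\asymp b^2/N$. ∎

**Scope.** These results identify statistical limits, and the optimal codes need not be efficiently computable. Theorem 3 does not cover $N=O(b)$.
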